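\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,hyperref}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cF}{\mathcal F}\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}\newcommand{\PK}{\overline P^K}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\Aut}{Aut}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{K-moduli of del Pezzo pairs in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
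For each of the ten deformation families of del Pezzo surfaces we find all walls of the K-moduli spaces of pairs $(X,cC)$ with $C\sim-2K_X$. In every degree $d\ge2$ we identify these spaces with explicit Hassett--Keel--Looijenga models of a locally symmetric variety. In degree $1$ no such identification exists, and we give the corrected statement. In degree $8$ our results add three walls to the list of Pan--Si--Wu and change one coefficient of their divisor.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
A smooth del Pezzo pair is a smooth complex del Pezzo surface $X$ together with a smooth curve $C\in|-2K_X|$. There are ten deformation families. We label them by $d=K_X^2$, writing $8$ for $\mathbb F_1$ and $8'$ for $\bP^1\times\bP^1$.

For rational $c\in(0,\frac12)$, the K-polystable degenerations of the pairs $(X,cC)$ form a projective space $\PK_{d,c}$, which changes at finitely many walls. On the other hand, the double cover of $X$ branched along $C$ is a K3 surface with an involution. Its period lies in $\cF_d=O^+(T_d)\backslash\mathcal D_{T_d}$, where $T_d$ is the anti-invariant lattice, of signature $(2,10+d)$. Let $\lambda$ be the Hodge bundle and let $R(\,\cdot\,,\cdot\,)$ denote a section ring. Then $\Proj R(\cF_d,\lambda)$ is the Baily--Borel compactification. The Hassett--Keel--Looijenga (HKL) models, introduced by Laza--O'Grady \cite{LO}, arise by adding Heegner divisors to $\lambda$.

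Pan, Si and Wu proposed that in each degree the HKL program should agree with K-moduli wall-crossing \cite{PSW1,PSW2}. In \cite{PSW2} they treat the family $d=8$. We settle both the list of walls and the comparison with HKL models for all ten families.

\subsection{Main results}
Throughout the paper we put
\[
n=\frac{6dc}{1-2c},\quad\text{so that}\quad c=\frac{n}{2n+6d},\qquad\qquad
n_d=\begin{cases}4&d=7,8,\\0&\text{otherwise (including $8'$).}\end{cases}
\]

\begin{thm}\label{main1}
The space $\PK_{d,c}$ is nonempty if and only if $n\ge n_d$. The number $c$ is a wall if and only if $n$ appears in Table \ref{walls}. At every wall, $\PK_{d,c+\epsilon}\to\PK_{d,c}$ fails to be an isomorphism.
\end{thm}

\begin{table}[ht]\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{12.6cm}|}\hline
$d$& values of $n$\\\hline
9&27\\\hline
$8'$&8, 16, 24, 32, 40, 48, 64\\\hline
8&4, 5, 6, 7, 8, 10, 12, 14, 16, 20, 29, 31, 32, 35, 41, 47, 59\\\hline
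7&4, 5, 6, 8, 10, 12, 14, 16, 18, 19, 20, 22, 24, 28, 29, 32, 36, 39, 49, 52, 59, 79\\\hline
6&4, 6, 8, 10, 12, 14, 15, 16, 18, 19, 20, 22, 23, 24, 27, 28, 30, 31, 32, 36, 39, 42, 48, 54, 63, 66, 90\\\hline
5&2, 4, 6, 8, 10, 11, 12, 14, 15, 16, 17, 19, 20, 23, 24, 26, 27, 31, 32, 35, 38, 39, 40, 41, 50, 55, 68, 95\\\hline
4&2, 4, all integers from 6 to 20, 22, 25, 27, 36, 40, 55\\\hline
3&all integers from 2 to 13, 15, 18, 20, 27\\\hline
2&$\frac12$, 1, $\frac32$, 2, 3, 4, 5, 6, 8, 11, 14\\\hline
1&$\frac13$, $\frac12$, $\frac23$, 1, $\frac43$, $\frac32$, $\frac53$, 2, $\frac73$, $\frac83$, 3, 4, 8\\\hline
\end{tabular}
\medskip\caption{All walls $c=n/(2n+6d)$}\label{walls}
\end{table}

We will see that $\cF_d$ parametrizes the degenerations $(X,C)$ for which $X$ is a del Pezzo surface and $(X,\frac12C)$ is klt. It contains the following Heegner divisors, described by their general members.
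\begin{itemize}
\item $H_a$: the surface has an $A_1$ point. For $d=6$ there are two components. We write $H_a'$ for the one obtained by blowing up three collinear points of $\bP^2$, and $H_a$ for the other.
\item $H_u$: the surface has a $\frac14(1,1)$ point. For $d=5$ there are two components. We write $H_u'$ for the one obtained by blowing up five collinear points, and $H_u$ for the other.
\item $H_h$, for $d=7,8$: the curve $C$ is tangent to the $(-1)$-curve $E$ whose contraction gives $\bP^1\times\bP^1$, respectively $\bP^2$.
\end{itemize}
Each is normalised as a $\bQ$-divisor so that its pullback to $\mathcal D_{T_d}$ is reduced. Define
\begin{align*}
B_9&=27H_u,& B_{8'}&=8H_a,\\
B_8&=H_h+27H_u,& B_7&=H_h+8H_a+15H_u,\\
B_6&=4H_a+6H_a'+15H_u,& B_5&=2H_a+11H_u+15H_u',\\
B_4&=H_a+7H_u,& B_3&=\tfrac12H_a+4H_u,\\
B_2&=\tfrac29H_a+\tfrac{19}9H_u,& B_1&=\tfrac1{15}H_a+\tfrac{13}{15}H_u.
\end{align*}

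\begin{thm}\label{main2}
Let $s>0$ be rational, and define $c$ by $n=n_d+1/s$.
\begin{enumerate}
\item If $d\ge2$, then $R(\cF_d,\lambda+sB_d)$ is finitely generated and the period map induces an isomorphism
\[\PK_{d,c}\cong\Proj R(\cF_d,\lambda+sB_d).\]
\item The map $\cF_1\dashrightarrow\PK_{1,c}$ is not the map to $\Proj R(\cF_1,\Delta)$ for any $\bQ$-divisor $\Delta$ with finitely generated section ring. The complement of $\cF_1$ in $\widehat\cF_1:=\PK_{1,\frac12-\epsilon}$ contains exactly one prime divisor $D$, and
\[\PK_{1,c}\cong\Proj R\big(\widehat\cF_1,\lambda+s(B_1+\tfrac45D)\big).\]
\end{enumerate}
\end{thm}

\begin{rem}
For $d=8$ we have $s=\frac{1-2c}{56c-4}$, as in \cite{PSW2}. However, the walls $\frac{41}{130},\frac{47}{142},\frac{59}{166}$ are absent from \cite[Theorem 1.2]{PSW2}, and \cite[Theorem 1.5]{PSW2} has $25H_u$ in place of $27H_u$. Section \ref{discussion} explains both differences.
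\end{rem}

\subsection*{Relations to other works}
(1) The families $9$ and $8'$ are due to Ascher--DeVleming--Liu \cite{ADL1,ADL2}, the latter building on work of Laza--O'Grady. For $d=5$, Zhao \cite[Theorem 1.4]{Zhao} lists $24$ walls. We recover these and find four more. The Calabi--Yau endpoint $c=\frac12$ is studied by Blum--Liu \cite{BL}. We know of no earlier list of walls for $d=1,2,3,4,6,7$.

(2) The comparison with HKL models through the CM line bundle follows the strategy of \cite{ADL1,ADL3}. Bounding the index by local volumes and searching for walls among $\Gm$-pairs are also known ideas \cite{ADL1,PSW2,Zhao}. The surfaces in $\bP(1,2,9,9)$ used below appear in \cite{OSS}. Algorithmic classifications of log del Pezzo $\Gm$-surfaces are given in \cite{HHS}. We use instead a structural result, Lemma \ref{shape}, which makes the non-toric classification short enough to do by hand in all degrees at once.

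\subsection*{Organization of the paper}
Section \ref{prelim} recalls K-moduli and $\Gm$-surfaces. Section \ref{degen} restricts the singularities that can occur. Sections \ref{comp} and \ref{hkl} prove Theorems \ref{main1} and \ref{main2}. Section \ref{discussion} returns to degrees $8$ and $5$.

\section{Preliminaries on K-stability and K-moduli}\label{prelim}
\subsection{The stack of pairs}
Fix one of the ten families. Its klt $\bQ$-Gorenstein del Pezzo degenerations have $T$-singularities: Du Val points, or points $\frac1{l\iota^2}(1,l\iota a-1)$ of index $\iota$, with $\gcd(a,\iota)=1$. The klt points of index two are the $T$-singularities $K_l=\frac1{4l}(1,2l-1)$ \cite{AN}. By \cite{HP}, the $\bQ$-Gorenstein deformation space of such a surface is smooth over the product of the smooth deformation spaces of its singular points. For $m\ge0$ we have $h^0(-mK_X)=1+\frac12m(m+1)d$, and higher cohomology vanishes.

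Hence the pairs $(X,C)$, with $X$ such a surface and $C\in|-2K_X|$, form a smooth irreducible stack $\cM$. Let $\cP_c\subset\cM$ be the open substack where $(X,cC)$ is K-semistable. This is the K-moduli stack (compare \cite[Lemma 6.1]{PSW2}). Let $\cU\subset\cM$ be the open substack where $(X,\frac12C)$ is klt.

By the Fujita--Li criterion, $(X,cC)$ is K-semistable if and only if
\begin{equation}\label{beta}
\begin{split}
\beta_c(F)&:=A_X(F)-c\ord_FC-(1-2c)S_X(F)\\
&\ =(1-2c)\Big(A_X(F)-S_X(F)+\frac n{3d}A_{X,\frac12C}(F)\Big)
\end{split}
\end{equation}
is nonnegative for all divisors $F$ over $X$. Here $A$ is the log discrepancy and $S_X(F)=\frac1d\int_0^\infty\vol(-K_X-tF)\,dt$. If a torus acts on the pair, it suffices to test invariant $F$ \cite{Zhu}. By \eqref{beta}, a pair in $\cU$ is K-stable for $c$ close to $\frac12$, and once K-semistable it remains so as $c$ increases.

\subsection{K-moduli and walls}
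On the universal family $\pi$, define $\kappa=\pi_*(K_\pi^3)$, and define $\lambda$ by $K_\pi+\frac12\mathcal C\sim_\bQ\pi^*\lambda$. The CM class is
\[\pi_*(K_\pi+c\,\mathcal C)^3=(1-2c)^3L_n,\qquad L_n:=\kappa+n\lambda .\]

\begin{thm}[{\cite[Theorems 1.1, 1.2, 3.33]{ADL1}, \cite{XZ1}}]\label{kmod}
The stack $\cP_c$ has a projective good moduli space $\PK_{d,c}$, to which $L_n$ descends as an ample $\bQ$-line bundle. It is locally constant in $c$ away from finitely many rational numbers, called walls. At a wall $w$ we have $\cP_{w\pm\epsilon}\subset\cP_w$. \'Etale locally at a closed point with stabiliser $G$, we have $\cP_w=[\operatorname{Spec}A/G]$, and $\cP_{w\pm\epsilon}$ are the GIT semistable loci of the CM line bundles with coefficients $w\pm\epsilon$, equivalently of $\pm\lambda$.
\end{thm}

Call $(X,cC)$ \emph{critical} if it is K-semistable and carries a $\Gm$-action with nonzero weight on $\lambda$.

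\begin{lem}\label{critical}
If a critical pair with coefficient $c$ exists, then $c$ is a wall. At every wall there is a K-polystable critical pair.
\end{lem}
\begin{proof}
The weight of $L_n$ vanishes at a K-semistable pair. For a critical pair this can hold for only one $n$. Conversely, at a wall $w$ one of the closed sets $\cP_w\setminus\cP_{w\pm\epsilon}$ is nonempty, so it contains a closed point. That point is GIT unstable for $\pm\lambda$, so $G^0$ acts nontrivially on $\lambda$.
\end{proof}

\subsection{$\Gm$-equivariant K-stability}\label{gm}
We use the standard description of $\Gm$-surfaces \cite{PS,IS}. Let $\Gm$ act effectively on a klt del Pezzo surface $X$, and write $\bC(X)=\bC(\bP^1)(t)$ with $t$ of weight one. A vertical prime divisor $O$ lies over a point $p\in\bP^1$. It has coprime invariants $a=\ord_Ot$ and $b\ge1$, its multiplicity in the fibre. Put
\[f_p(u)=\min_{O\text{ over }p}\frac{1+au}b,\qquad h(u)=2+\sum_p(f_p(u)-1).\]
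Changing $t$ adds to the $f_p$ integer multiples of $u$ with sum zero. The weights of $H^0(-mK_X)$ lie in $m[u_-,u_+]$ for a smallest interval, with $u_-<0<u_+$. For $u$ in this interval with $mu\in\bZ$,
\begin{equation}\label{sections}
H^0(X,-mK_X)_{mu}=H^0\Big(\bP^1,\Big\lfloor -mK_{\bP^1}+m\sum_p(f_p(u)-1)\,p\Big\rfloor\Big).
\end{equation}
We regard $f_p$ and $h$ as concave functions on $[u_-,u_+]$. They have the following properties.
\begin{enumerate}
\item[(G1)] The divisors over $p$ correspond to the linear pieces of $f_p$, and the corners of $f_p$ to the fixed points where they meet. The end $u_\pm$ corresponds to a single fixed point if $h(u_\pm)=0$. Otherwise it corresponds to a curve of fixed points, and $u_\pm=\pm1$. Thus every fixed point has a \emph{level} $u$.
\item[(G2)] The divisor $mK_X$ is Cartier at a fixed point of level $u$ if and only if $mu\in\bZ$ and $mf_p(u)\in\bZ$ for every fibre through that point.
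\item[(G3)] Conversely, such functions define a klt del Pezzo surface, provided that $h>0$ on $(u_-,u_+)$ and the ends are as in (G1).
\end{enumerate}
A fibre is \emph{ordinary} if it is irreducible with $b=1$, and \emph{special} otherwise. If at most two fibres are special, then $X$ is toric and $\Gm$ is a subtorus.

We have $d=2\int h\,du$. Put $M=6\int uh\,du$, and write $\overline\varphi=\frac2d\int\varphi h\,du$ for the mean of a function $\varphi$. Let $C$ be defined by a section of weight $2u_0$. We measure weights on line bundles over $\cM$ by their degrees on the associated $(X,C)$-bundle over $\bP^1$, with the sign chosen so that a section of weight $k$ spans $\mathcal O(k)$. Then $\wt\kappa=-M$ and $\wt\lambda=-u_0$. The Futaki invariant vanishes if and only if
\begin{equation}\label{fut}
M+nu_0=0,\qquad\text{equivalently}\qquad(1-2c)\overline u+2cu_0=0.
\end{equation}
Averaging vanishing orders in \eqref{sections} gives
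\begin{equation}\label{betaO}
\beta_c(O)=1-c\ord_OC-(1-2c)\big(1+a\overline u-b\,\overline{f_p-h/2}\big).
\end{equation}
The same computation shows that $\beta_c$ is linear in $(a,b)$ on all invariant valuations over $p$, and is independent of $a$ under \eqref{fut}. This gives the criterion of \cite{IS,Zhu}: \emph{the pair is K-semistable if and only if \eqref{fut} holds and each fibre has a component $O$ with $\beta_c(O)\ge0$. It is K-polystable if moreover all these inequalities are strict.}

When $u_0\neq0$ and \eqref{fut} holds, we invert the action if necessary so that $u_0<0<M$.

\section{K-semistable degenerations of del Pezzo pairs}\label{degen}
\subsection{The index}
The next argument is that of \cite[Theorem 3.5]{PSW2} and \cite[Proposition 3.1]{Zhao}, with one additional valuation.

\begin{pro}\label{index}
Let $(X,cC)$ be K-semistable and let $o\in X$ be a non-Gorenstein point. Then either $o$ has type $K_l$, or $d=1$ and $o$ has type $\frac19(1,2)$. If $o\in C$, then $d\le2$.
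\end{pro}
\begin{proof}
By \cite{LL},
\begin{equation}\label{vol}
d(1-2c)^2\le\tfrac94A_{X,cC}(v)^2\vol(v)
\end{equation}
for every valuation $v$ centred at $o$. Write $o=\frac1{l\iota^2}(1,l\iota a-1)$. A monomial $x^iy^j$ in the equation of $C$ on the smooth cover satisfies
\[(i-2)+(l\iota a-1)(j-2)\equiv0\pmod{l\iota^2}.\]
In particular $i\equiv j\pmod{l\iota}$. If all monomials have $i+j\ge4$, then \eqref{vol} with weights $(1,1)$ gives $dl\iota^2\le9$, and the assertions follow.

Suppose that some monomial has $i+j\le3$. The case $(0,0)$ gives $\iota=2$ and $o\notin C$. The congruence excludes every other case except $(3,0)$ and $(0,3)$, which force $o=\frac19(1,2)$. For that singularity let $F$ be the divisor with weights $(\frac19,\frac29)$. Since $i+2j\equiv6\pmod 9$,
\begin{equation}\label{F}
A_X(F)=\tfrac13,\qquad\vol(\ord_F)=\tfrac92,\qquad\ord_FC\ge\tfrac23 .
\end{equation}
Now \eqref{vol} gives $d\le\frac98$.
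\end{proof}

\subsection{Surfaces of index $3$}
For $d=1$, let $\delta_3\subset\bigcup_c\cP_c$ be the divisor of pairs with a $\frac19(1,2)$ point.

\begin{pro}\label{three}
Every K-polystable pair in $\delta_3$ has the form
\begin{equation}\label{hyp}
X=\{z_1z_2=g_{18}(x,y)\}\subset\bP(1,2,9,9),\qquad C=\{g_6(x,y)=0\}.
\end{equation}
The general such pair is K-polystable for all $c$. The divisor $\delta_3$ is irreducible. Its image in each $\PK_{1,c}$ is a prime divisor $D$, and over the generic point of $D$ it is the pullback of $D$.
\end{pro}
\begin{proof}
Take $F$ as in \eqref{F}. Local sections of $-3K_X$ involve only monomials with $i+2j\equiv0\pmod9$, and six of these have $i+2j<18$. Since $h^0(-3K_X)=7$, some section has $\ord_F\ge2$. So the pseudo-effective threshold $\tau$ of $F$ is at least $\frac23$.

The function $\eta(t)=-\frac12\frac d{dt}\vol(-K_X-tF)$ is the width of a Newton--Okounkov polygon, so it is concave on $[0,\tau]$. It equals $\frac92t$ near $0$ and has integral $\frac12$. Compare it with $\eta_0=\frac92\min(t,\frac23-t)$ on $[0,\frac23]$, extended by zero, which has the same integral. The difference $\eta-\eta_0$ is nonpositive on $[0,\frac13]$, concave on $[\frac13,\frac23]$, and nonnegative from $\frac23$ on. So it is first nonpositive and then nonnegative. Hence
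\[S_X(F)=2\int t\eta\,dt\ge2\int t\eta_0\,dt=\tfrac13,\]
with equality only if $\eta=\eta_0$. By \eqref{beta} and \eqref{F}, K-semistability forces $\beta_c(F)=0$, $\eta=\eta_0$ and $\ord_FC=\frac23$.

By \cite[Theorem 4.1]{BX}, a divisor with $\beta_c=0$ on a K-semistable pair induces a special test configuration with zero Futaki invariant. If the pair is K-polystable, $F$ therefore comes from a $\Gm$-action. Its left end is the $\frac19(1,2)$ point, and $h=\frac32-\frac92|u|$, $u_0=0$. So exactly one fibre has multiplicity $2$ and all corners are at level $0$. The slopes of the $f_p$ drop there by integers with sum $9$. These are the data of \eqref{hyp}, where the drops are the multiplicities of the zeros of $g_{18}$ on $\bP(1,2)$.

For general $g_{18},g_6$ we have $\overline u=0$, $\overline h=1$, $\overline{f_p}\ge\frac12$ and $\ord_OC\le1$. Thus \eqref{betaO} is positive, and the pair is K-polystable for all $c$. It is determined by $9+3+1$ points of $\bP^1$, so these pairs form a $10$-dimensional locus $D$ in the $11$-dimensional space $\PK_{1,c}$. The automorphism group is generated by $\Gm$ and $z_1\leftrightarrow z_2$. The smoothing parameters $t_1,t_2$ of the two singular points have opposite weights and are exchanged by the involution. So $t_1t_2$ is a local equation for both $D$ and $\delta_3$.

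Finally, every component of $\delta_3\cap\cP_c$ contains a closed point \eqref{hyp}. There $\delta_3$ has two smooth branches, and both contain the general pair \eqref{hyp}, at which they are exchanged. Hence $\delta_3$ is irreducible.
\end{proof}

\begin{lem}\label{codim}
The complement of $\cU$ has codimension at least two in the locus of index $\le2$ in $\cM$. At every wall $w$, the set $\cP_w\setminus\cP_{w+\epsilon}$ has codimension at least two.
\end{lem}
\begin{proof}
On every surface of index $\le2$, the system $|-2K_X|$ has a smooth member avoiding the singular points \cite{AN}. So for the first claim it suffices to show that, on a smooth $X$, a general pencil in $|-2K_X|$ has only nodal singular members. For $d\ge2$ the system is very ample, and the pencil is Lefschetz. For $d=1$ it is pulled back from a general pencil of plane sections of the quadric cone. The singular members then come from planes simply tangent to the branch curve or passing through the vertex, and they are nodal.

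By \eqref{beta}, $\cP_w\setminus\cP_{w+\epsilon}$ misses $\cU$. By Proposition \ref{three}, it misses the generic point of $\delta_3$. The second claim now follows from Proposition \ref{index}.
\end{proof}

\section{Computation of K-moduli walls}\label{comp}
\subsection{Two reductions}
\begin{lem}\label{ordinary}
Suppose that \eqref{fut} holds with $u_0<0$. If $O$ is an ordinary fibre and $\ord_OC\le1$, then $\beta_c(O)\ge0$.
\end{lem}
\begin{proof}
We need $(1-2c)\overline h\le2-2c\ord_OC$. Concavity and \eqref{fut} give
\[(1-2c)\overline h\le(1-2c)h(\overline u)\le h(0)-2c\,h(u_0).\]
Since $h(0)\le2$, we may assume $\ord_OC=1$. Then $h(u_0)\ge\frac12$ by \eqref{sections}, and we are done if $h(0)\le\frac32$ or $h(u_0)\ge1$.

Otherwise all multiplicities are one. So $h=2+eu$ for $u\le0$ with $e\in\bZ$, and $h(u_0)=\frac12$. Thus $e=3$ or $e=1$. If $e=3$, the left end is a point $\frac13(1,1)$, which is not a $T$-singularity. If $e=1$, then $u_0=-\frac32$ and $u_-=-2$. On the right, either $u_+\le1$ and $h\le2+u$, or $h=2-u$. In both cases $M\le0$, a contradiction.
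\end{proof}

\begin{lem}\label{generic}
A critical pair of index $\le2$ deforms to a critical pair of index $\le2$, with the same $c$, whose fixed points of level $0$ are smooth.
\end{lem}
\begin{proof}
A fixed point of level $0$ lies on two vertical divisors and is equivariantly a toric $T$-singularity $\{xy=z^{l\iota}\}/\mu_\iota$. Level $0$ means that $dx\wedge dz/x$, and hence $z$, has weight zero. So $\Gm$ acts trivially on the local deformations $xy=\prod_i(z^\iota-t_i)$. The map from the deformation space of $(X,C)$ to the product of these local spaces is smooth and equivariant, so it stays smooth on the fixed locus. We can therefore smooth these points equivariantly. The weight $u_0$ is constant and K-semistability is open.
\end{proof}

\subsection{Walls from toric surfaces}\label{toric}
Let $X$ be toric, with anticanonical polygon $P$ and vertices $m_i$ in anticlockwise order. Put
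\[Q=2P,\qquad\theta=-12\int_Pm\,dm=-2\sum_i\det(m_i,m_{i+1})(m_i+m_{i+1}).\]

\begin{pro}\label{segment}
There is a curve $C$ making $(X,cC)$ critical for a subtorus if and only if $\theta/n$ lies on a lattice segment in $Q$, possibly a point, which is contained in a line missing the origin.
\end{pro}
\begin{proof}
Let $N\subset Q$ be the Newton polygon of $C$. For a toric valuation $v$ we have $S_X(v)=A_X(v)-\langle\theta,v\rangle/6d$ and $v(C)=2A_X(v)+\min_N\langle\cdot,v\rangle$. Hence
\begin{equation}\label{toricbeta}
\beta_c(v)=c\big(\langle\theta/n,v\rangle-\min\nolimits_N\langle\cdot,v\rangle\big).
\end{equation}
These numbers are all nonnegative exactly when $\theta/n\in N$. For a critical pair, $N$ lies on the line of weight $2u_0\neq0$. This proves necessity.

Conversely, if $\theta/n$ is a lattice point, let $C$ be the corresponding monomial curve. The pair is toric, and K-semistable by \eqref{toricbeta}. Otherwise take the binomial curve of the primitive subsegment containing $\theta/n$. The two toric fibres are handled by \eqref{toricbeta}, and all other fibres by Lemma \ref{ordinary}.
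\end{proof}

So the values of $n$ are the sums $\mu+\mu'$, where $\theta=\mu q+\mu'q'\ne0$ with $\mu,\mu'\ge0$ and $q,q'$ linearly independent lattice points of $Q$.

\subsubsection*{Index one}
Five of the $16$ reflexive polygons have $\theta=0$. The other eleven are in Table \ref{gor}. As an example, take $\bP(1,2,3)$, with $\theta=(0,12)$. One endpoint must be $(-1,1)$, $(-2,2)$ or $(-2,1)$. The first two can be joined to $(1,0),(2,-1),(3,-2),(4,-2)$, giving $24,36,48,30$ and $18,24,30,18$. The third can be joined only to $(1,0)$, giving $36$.

\begin{table}[ht]\centering\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|l|}\hline
$d$&vertices of $P$&$\theta$&$n$\\\hline
8&$(1,0),(0,1),(-2,1),(1,-2)$&$(4,4)$&$4,5,6,7,8,10,12,14,16,20,32$\\
$8'$&$(0,1),(-2,-1),(2,-1)$&$(0,16)$&$8,16,24,32,40,48,64$\\
7&$(1,0),(0,1),(-1,1),(-1,-1),(1,-1)$&$(4,4)$&$4,5,6,8,10,12,14,16,20$\\
7&$(1,0),(0,1),(-2,-1),(1,-1)$&$(8,12)$&$10,12,14,16,18,20,22,24,28,32,36,52$\\
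6&$(1,0),(0,1),(-1,0),(-1,-1),(1,-1)$&$(0,8)$&$4,8,12,16,24$\\
6&$(1,0),(0,1),(-2,-1),(0,-1)$&$(12,8)$&$10,12,14,16,18,20,22,28,32$\\
6&$(-1,1),(-1,-1),(2,-1)$&$(0,12)$&$18,24,30,36,48$\\
5&$(1,0),(0,1),(-1,0),(-1,-1),(0,-1)$&$(4,4)$&$4,6,8,12$\\
5&$(-1,1),(-1,0),(0,-1),(2,-1)$&$(-4,8)$&$8,10,12,14,16,20$\\
4&$(1,1),(-1,0),(-1,-1),(0,-1)$&$(4,4)$&$2,4,8$\\
4&$(0,1),(-1,-1),(1,-1)$&$(0,8)$&$4,8$\\\hline
\end{tabular}
\medskip\caption{Gorenstein toric surfaces}\label{gor}
\end{table}

\subsubsection*{Index two}
There are exactly $30$ toric del Pezzo surfaces of index two \cite[Theorem 3.1]{KKN}. We list $16+3+5+5+1$ polygons $Q$. They are distinguished by the degree, the singularities and the divisibility of $\theta$, so the list is complete. For $j\ge j'\ge0$ put $k=j+j'$ and
\[Q_{j,j'}=\{(x,y):\ |x|\le2-2y,\ \ -2-(j'-2)y\le x\le2+(j-2)y\}.\]
\begin{enumerate}
\item[(a)] $Q_{j,j'}\cap\{y\ge-2\}$ with $k\le6$. Here $d=9-k$ and $\theta=\big(2(j-j')(7-k),\,27-4k\big)$.
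\item[(b)] $Q_{j,j'}$ with $k=5$. Here $d=5$ and $\theta=(8(j-j'),15)$.
\item[(c)] $Q_{j,j'}$ with $k=8$. Here $d=2$ and $\theta=(j-4,0)$.
\item[(d)] $\conv\{(-1,-1),(2,0),(2e,2),(0,2)\}$ with $0\le e\le4$. Here $d=e+2$ and $\theta=-2(e^2+e+1,\,2e+1)$.
\item[(e)] $\conv\{(0,1),(-2,-2),(2,-2)\}$. Here $d=3$ and $\theta=(0,9)$.
\end{enumerate}
In (a), (b) and (e), the only lattice point with $y>0$ is $(0,1)$, so it must be an endpoint. Thus (e) gives $n=9$. In (a) and (b), a second endpoint $(x,y)$ with $x>0$ gives $n=\theta_2+\rho\,\theta_1$, where $\rho=(1-y)/x$ runs through
\[\{\tfrac12,1\}\cup\{\tfrac2x:1\le x\le4-j\}\cup\{\tfrac3x:1\le x\le6-2j\}.\]
In (c), $\theta/n$ must be $(1,0)$ or $(2,0)$, with $5\le j\le8$. In (d), the only lattice point with $x+y<0$ is $(-1,-1)$, and those with $y>x$ are $(0,2),(0,1),(1,2)$. Hence $n=4e+2+\rho\,e(e-1)$ with $\rho\in\{3,4,6\}$. The results are collected in Table \ref{two}.

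\begin{table}[ht]\centering\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}\hline
$d$&$n$ from (a)&$n$ from (b)--(e)\\\hline
9&$27$&\\
8&$29,31,32,35,41,47,59$&\\
7&$19,29,39,49,59,79$&\\
6&$19,23,27,31,39,63$&$54,66,90$\\
5&$11,17,23,35$&$19,23,27,31,35,39,55;\ \ 32,38,50$\\
4&$9,11,13,15,17,19,27$&$16,18,22$\\
3&$3,5,7,9,11,15$&$6;\ \ 9$\\
2&&$\frac12,1,\frac32,2,3,4$\\\hline
\end{tabular}
\medskip\caption{Toric surfaces of index two}\label{two}
\end{table}

\subsubsection*{Index three}
Suppose that a K-polystable pair \eqref{hyp} is critical. The action found in Proposition \ref{three} has weight zero on $\lambda$, so a maximal torus of $\Aut(X,C)$ has rank two. Hence $C$ is a monomial curve, and we may take $g_{18}=x^{2j}y^{9-j}$ with $0\le j\le9$. The polygon is
\begin{equation}\label{Pj}
P=\conv\{(0,-1),(0,\tfrac12),(-\tfrac13,y_-),(\tfrac13,y_+)\},\qquad y_-+y_+=1-\tfrac j3,
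\end{equation}
because the slope of its lower boundary changes by $9-j$ at $(0,-1)$. So $\theta=(0,j/3)$. The only lattice point of $Q$ on the positive vertical axis is $(0,1)$. We obtain exactly the values $n=j/3$, $1\le j\le9$, in degree $1$.

\subsection{Walls from non-toric surfaces}\label{nontoric}
Now let $X$ have index $\le2$, be smooth at level $0$, have at least three special fibres, and satisfy $M>0$. A smooth fixed point of level $0$ has weights $(1,-1)$. So each special fibre is of one of two kinds:
\begin{itemize}
\item \emph{nodal}: $f_p=1-u^+$ up to normalisation, where $u^+=\max(u,0)$;
\item \emph{multiple}: $f_p=(1+a_iu)/b_i$ near $0$, with $b_i\ge2$.
\end{itemize}
Let there be $k$ nodal and $r$ multiple fibres, and put $\chi=h(0)=2-r+\sum_{i=1}^r1/b_i>0$. By (G2), all corners and ends have levels in $\frac12\bZ$.

\begin{lem}\label{shape}
We have $u_+\ge1$, and one of the following holds.
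\begin{enumerate}
\item[(I)] $u_-=-1$, $r+k=3$ and $h=f_1+f_2+f_3-(1+u)$, where $f_i=(1+u)/b_i$ for $u\le0$. Here nodal fibres are included, with $b_i=1$ and $f_i=\min(1+u,1)$.
\item[(II)] $u_-=-\frac12$ and $h=f_1+f_2-ku^+$, where $f_i=(1+2u)/b_i$ for $u\le0$ and $b_i$ is odd. Here ordinary fibres are included if $r<2$, with $b_i=1$ and $f_i=1+2u$.
\end{enumerate}
\end{lem}
\begin{proof}
If $h$ decreases linearly from $\chi$ to $0$ on $[0,u_+]$ and $|u_-|\ge u_+$, then concavity gives $M\le0$. This excludes $u_+=\frac12$.

If $u_-=-\frac12$, then (G2) gives $a_i\equiv2\pmod{b_i}$. So each $b_i$ is odd, and $\chi>0$ forces $r\le2$. Since $h(-\frac12)=0$, this is (II).

Let $u_-\le-1$. Extend linearly the pieces of $h$ just right and just left of $0$, and let $\ell_\pm$ be their values at $\pm1$. Then $\ell_\pm\ge h(\pm1)\ge0$ and $\ell_++\ell_-=2\chi-k$. The first sentence of the proof shows $\ell_+>0$. Hence $k<2\chi\le4-r$, and so $r+k=3$. Normalise so that $1\le a_i<b_i$. The number
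\[\ell_-+\sum_{i=1}^r\frac{a_i-1}{b_i}\]
is a nonnegative integer. It is smaller than $(2\chi-k)+\sum_{i=1}^r(1-2/b_i)=4-r-k=1$. So $\ell_-=0$ and all $a_i=1$, which is (I).
\end{proof}

Consider a corner $(u,\varphi)$ of a multiple fibre $f_i$ with $u>0$, leading to a piece $(1+a'u)/b'$. Then $u,\varphi\in\frac12\bZ$ and $b'<b$.

In type (I), the first corner satisfies $(b-b')\varphi=(1-a')u$, so $a'\le0$ and $b'\varphi=1+a'u\le1$. Either $a'=0$ and $b'=\varphi=1$, or $a'=-1$, $b'=1$, $u=\varphi=\frac12$ and $b=3$. No corner can follow $b'=1$. So $f_i$ is one of
\[b:\ \tfrac{1+u}b,\qquad \bar b:\ \min\big(\tfrac{1+u}b,1\big),\qquad 3^*:\ \min\big(\tfrac{1+u}3,1-u\big).\]

In type (II), $(b-b')\varphi=(2-a')u$, so $a'\le1$. If $a'<0$ we get $b=4$, which is even. If $a'=0$, then $b'=\varphi=1$. If $a'=1$, then $(2b'-b)\varphi=1$ with $2b'-b$ odd, so again $\varphi=1$. By the type (I) computation no further corner follows. So $f_i$ is one of
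\[b:\ \tfrac{1+2u}b,\qquad b':\ \min\big(\tfrac{1+2u}b,\tfrac{2+2u}{b+1}\big),\qquad b'':\ \min\big(\tfrac{1+2u}b,1\big).\]
From now on $b,\bar b,3^*,b',b''$ are labels for these functions.

\subsubsection*{Type (I)}
If some $f_i$ is $3^*$, then $h(1)\ge0$ forces $u_+=1$ and $b\le2$ for the other two fibres. If $u_+=1$ and no $3^*$ occurs, then (G2) gives $b_i\in\{1,2,4\}$, and $h(1)=\ell_+>0$ allows at most one $4$. When $u_+=1$ the functions $2$ and $\bar2$ agree, and we write $\bar2$.

Let $u_+>1$, put $\xi=1+u_+$, and let $S$ be the list of unbarred labels. Then $h(u_+)=0$ gives $|S|\le2$ and
\[\xi=\frac{3-|S|}{1-\sum_{b\in S}1/b}>2.\]
The barred labels satisfy $b<\xi$, and (G2) requires $\xi/b\in\frac12\bZ$ for $b\in S$. The solutions are
\[S=\emptyset,\ (2),\ (3),\ (5),\ (2,3),\ (2,4),\ (2,6),\ (3,3).\]

Table \ref{I} lists the resulting surfaces that have no $\bar1$. All others arise by replacing some labels $\bar2$ with $\bar1$. Each replacement adds to $h$ an even function of integral $\frac12$, so it raises $d$ by one and preserves $M$.

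\begin{table}[ht]\centering\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c||l|c|c|c|}\hline
$f_1,f_2,f_3$&$u_+$&$d$&$M$&$f_1,f_2,f_3$&$u_+$&$d$&$M$\\\hline
$\bar2,\bar2,\bar2$&1&2&2&$\bar2,2,3$&5&4&20\\
$\bar2,\bar2,4\ \dagger$&1&1&1&$\bar3,2,3$&5&3&18\\
$\bar2,\bar2,3^*\ \dagger$&1&1&$\frac12$&$\bar4,2,3$&5&2&14\\
$\bar2,\bar2,\bar2$&2&3&6&$\bar5,2,3$&5&1&8\\
$\bar2,\bar2,2$&3&4&12&$\bar2,2,4$&3&2&6\\
$\bar2,\bar3,2$&3&3&10&$\bar3,2,4$&3&1&4\\
$\bar3,\bar3,2$&3&2&8&$\bar2,2,6\ \dagger$&2&1&2\\
$\bar2,\bar2,3$&2&2&4&$\bar2,3,3$&2&1&2\\
$\bar2,\bar2,5\ \dagger$&$\frac32$&1&$\frac32$&&&&\\\hline
\end{tabular}
\medskip\caption{Type (I); $\dagger$ marks a point of index two}\label{I}
\end{table}

By \eqref{sections}, a curve with $u_0=-1$ always exists, and one with $u_0=-\frac12$ exists exactly when $\bar1$ occurs. So the candidates are $n=M$, and also $n=2M$ when $\bar1$ occurs. In the cases $\dagger$, the point of index two has level different from $u_0$, so it lies on $C$. By Proposition \ref{index} we keep these cases only for $d\le2$.

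\subsubsection*{Type (II)}
Here $u_0=-\frac12$, the curve exists by \eqref{sections}, and $n=2M$. We have $h(1)=3/b_1+3/b_2-k\ge0$ and $k\ge3-r$. If $u_+=1$, then (G2) gives $b_i\in\{1,3\}$, which yields the first three rows of Table \ref{II}.

If $u_+>1$, then $h(1)>0$ and $h(u_+)=0$. This forces $k=5,3,1$ for $r=0,1,2$. For each $b_i=1$, absorb $-2u^+$ into $f_i$ and label the result $1''$. Then $h=f_1+f_2-u^+$. We must solve $\varphi_1+\varphi_2=u_+$ with $\varphi_i=f_i(u_+)\in\frac12\bZ$. A label $b''$ requires $b<1+2u_+$. A label $b'$ requires $\varphi_i>1$, and for it we put $e=(b+1)/2\ge2$.
\begin{itemize}
\item If $f_1=b_1''$, then $\varphi_1=1$. According as $f_2$ is $b''$, $b'$ or $b$, we get $\varphi_2=1$, $\frac4{b-1}$ or $\frac3{b-2}$.
\item For $(b_1',b_2')$ with $e_1\le e_2$, we have $\varphi_2=e_1/(e_1e_2-e_1-e_2)>1$. So $(e_1,e_2)=(2,3)$.
\item For $(b_1',b)$, we have $(\varphi_1,\varphi_2)=(b-1,e+1)/\nu$ with $\nu=(e-1)(b-2)-2>0$. Now $\varphi_1>1$ means $(e-2)(b-2)<3$. With half-integrality this leaves $(e,b)=(2,5),(2,7),(4,3)$.
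\item For $(b_1,b_2)$, we have $(\varphi_1,\varphi_2)=(b_2,b_1)/\nu$ with $\nu=b_1b_2-2b_1-2b_2$ odd. So $\nu$ divides both $b_i$, which leaves $(3,7),(3,9),(5,5)$.
\end{itemize}

\begin{table}[ht]\centering\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|}\hline
$f_1,f_2$&$u_+$&$(d,n)$\\\hline
$(1,1)$, $k=3,4,5,6$&1&$(6,15),(5,11),(4,7),(3,3)$\\
$(1,3)$, $k=2,3,4$&1&$(4,10),(3,6),(2,2)$\\
$(3,3)$, $k=1,2$&1&$(2,5),(1,1)$\\\hline
$(1'',1''),(1'',3''),(3'',3'')$&2&$(5,15),(4,14),(3,13)$\\
$(b'',3')$, $b=1,3,5$&3&$(5,26),(4,25),(3,20)$\\
$(b'',3)$, $b=1,3,5,7$&4&$(6,42),(5,41),(4,36),(3,27)$\\
$(b'',5)$, $b=1,3$&2&$(3,9),(2,8)$\\
$(3',5')$&5&$(4,40)$\\
$(3',5),(3',7),(7',3)$&$7,3,7$&$(5,68),(2,11),(4,55)$\\
$(3,7),(3,9),(5,5)$&$10,4,2$&$(5,95),(2,14),(1,3)$\\\hline
\end{tabular}
\medskip\caption{Type (II)}\label{II}
\end{table}

\begin{pro}\label{real}
Every candidate $(d,n)$ retained above is a wall.
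\end{pro}
\begin{proof}
The surfaces exist by (G3) and have index $\le2$ by (G2). The following candidates give only values already found in \S\ref{toric}, so we may omit them:
\begin{itemize}
\item in type (I), the surface $(\bar1,\bar1,3)$ and the cases $\dagger$ with $d=2$;
\item in type (II), the entries $(4,10)$, $(2,2)$ and $(3,9)$.
\end{itemize}
For the rest, take $C$ general of weight $2u_0$ and define $c$ by \eqref{fut}. Ordinary fibres are covered by Lemma \ref{ordinary}. For a special fibre, normalise $f_p(u_-)=0$ and let $O$ be the component through the left end. By \eqref{sections},
\[\ord_OC=2(1+au_0)-b\lfloor2f_p(u_0)\rfloor\le2(1+au_0).\]
Then \eqref{fut} and \eqref{betaO} give $\beta_c(O)\ge(1-2c)\,b\,\overline{f_p-h/2}$. So it suffices to prove $\int hg\,du\ge0$ for $g=2f_p-h$.

\emph{Type (I).} Here $g=1+u+f_i-f_j-f_l$ with $\{i,j,l\}=\{1,2,3\}$. If $u\ge1$, or if $b_j,b_l\ge2$, then $f_j,f_l\le\frac{1+u}2$ and $g\ge0$. So let $b_j=1$ and consider $[-1,1]$, where $g=u^++f_i-f_l$. This is nonnegative if $b_i\le b_l$. The remaining cases are $(b_l,b_i)=(2,3),(2,4),(1,2)$, for which $6\int_{-1}^1hg\,du=\frac79,0,0$.

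\emph{Type (II).} We use $f_i$ and $k$ as in Lemma \ref{shape}. For a nodal fibre,
\[g=2(1+2u)-f_1-f_2+(k-2)u^+\ge0,\]
since $k=1$ only when $b_1,b_2\ge3$. For a multiple fibre, $g=f_i-f_j+ku^+$. This is nonnegative for $u\ge1$, where $f_j\le ku$. It is nonnegative on $[-\frac12,1]$ if $b_i\le b_j$. In the remaining cases, either $b_j=3$, $k=1$, $b_i\le9$, or $(b_j,b_i,k)=(1,3,3)$. Then $6\int_{-1/2}^1hg\,du$ equals $27/b_i^2-\frac13\ge0$, respectively $0$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
At a wall there is a K-polystable critical pair (Lemma \ref{critical}). If it has a point of index three, it was treated at the end of \S\ref{toric}. Otherwise it has index $\le2$ by Proposition \ref{index}, and Lemma \ref{generic} deforms it to a pair treated in \S\ref{toric} or \S\ref{nontoric}. Conversely, all values found there are walls by Propositions \ref{segment} and \ref{real}.

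Explicitly, type (I) contributes
\[
\begin{array}{lll}
d=6:\ 6,12,24;& d=5:\ 2,4,6,12,20,24,40;\\[2pt]
d=4:\ 2,4,6,8,10,12,20;& d=3:\ 2,4,6,8,10,12,18;\\[2pt]
d=2:\ \frac12,1,\frac32,2,3,4,6,8,14;\quad& d=1:\ \frac12,1,\frac32,2,4,8.
\end{array}
\]
Together with Tables \ref{gor}, \ref{two}, \ref{II} and the values $j/3$, this is Table \ref{walls}.

If $d\ne7,8$, the smooth surfaces are K\"ahler--Einstein, so \eqref{beta} shows that $\cP_c\neq\emptyset$ for all $c$. If $d=7,8$ and $n<4$, then $\theta/n\notin Q$ for the smooth surface. By \eqref{toricbeta} and openness, $\cP_c$ is then empty. At $n=4$ it is nonempty, so it meets $\cU$ and stays nonempty for larger $n$.

Finally, suppose that $\PK_{d,w+\epsilon}\to\PK_{d,w}$ is an isomorphism. The class $\lambda$ descends to the source, because $L_n$ does for two values of $n$. So a multiple of $\lambda$ is trivial on $\cP_{w+\epsilon}$, locally over $\PK_{d,w}$. By Lemma \ref{codim} the trivialisations extend to $\cP_w$. Then no pair is critical, and $w$ is not a wall.\qed

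\section{K-moduli versus HKL models}\label{hkl}
\subsection{The period map}
Let $\cM^\circ$ be the union of the locus of index $\le2$ and all the $\cP_c$. In $\cM^\circ$, let $\delta_a,\delta_u,\delta_h$ be the reduced closures of the divisorial loci described in the introduction, with all their components. Put $\delta_h=0$ for $d\neq7,8$.

\begin{lem}\label{period}
The period map identifies the coarse space of $\cU$, an open subset of $\PK_{d,\frac12-\epsilon}$, with $\cF_d$. It preserves $\lambda$. Component by component, $\delta_a=2H_a$, $\delta_u=2H_u$ and $\delta_h=H_h$.
\end{lem}
\begin{proof}
Pairs in $\cU$ are K-stable in the last chamber, so the coarse space is an open subset. The covers $\operatorname{Spec}(\mathcal O_X\oplus\mathcal O_X(K_X))$ are K3 surfaces with Du Val singularities, polarised by the pullback of $-K_X$. The relative canonical class of the covers is the pullback of $\lambda$. The period map is birational \cite{AEH,PSW1} and quasi-finite by the Torelli theorem. So it is an open immersion.

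For surjectivity, take a one-parameter family of smooth pairs whose periods converge in $\cF_d$. After base change, the polarised K3 surfaces have a Du Val limit. The involution extends by separatedness, and it is still antisymplectic. The quotient family has klt central fibre $(X,\frac12C)$. Its relative anticanonical class pulls back to the polarisation, since this holds generically and the central fibre is irreducible. So this class is $\bQ$-Cartier and ample, and the limit lies in $\cU$.

Let $t$ be a local equation of one of the divisors at a general point. For $\delta_a$ and $\delta_u$, the K3 surface acquires nodes $xy=z^2+t$, and the vanishing period is a unit times $\sqrt t$. For $\delta_h$, contracting the preimage of $E$ gives $xy=z^2(z+t)$, and the new vanishing period is a unit times $t$. So these are Heegner divisors, with the stated multiplicities.
\end{proof}

The components of $\delta_a$ correspond to Weyl orbits of roots in $K_X^\perp$. There are none for $d=8,9$, two for $d=6$, and one otherwise. By \cite{AN}, the components of $\delta_u$ correspond to the Nikulin invariants $(11-d,9-d,\delta)$ occurring for log del Pezzo surfaces. There are none for $8'$, two for $d=5$, and one otherwise. We use Lemma \ref{period} to regard $B_d$ as a $\bQ$-divisor on $\cM^\circ$.

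\subsection{The CM line bundle}
\begin{pro}\label{cm}
On $\cM^\circ$ we have $\kappa+n_d\lambda\sim_\bQ B_d$ for $d\ge2$, and $\kappa\sim_\bQ B_1+\frac45\delta_3$ for $d=1$.
\end{pro}
\begin{proof}
\emph{Step 1: the class $\kappa+n_d\lambda-\delta_h$ is torsion where $X$ is smooth.} The class $\kappa$ comes from the stack of surfaces. For $d=9,8',6$, the smooth surface is unique and its automorphism group has only torsion characters. For $d\le5$, the stack of smooth surfaces has a finite \'etale cover by an open subset of affine space, given by markings.

For $d=7,8$, contract $E$ to a section $\sigma$ of a family of quadrics or planes, and let $\psi$ be the restriction of its relative canonical class to $\sigma$. The blow-up formula gives $\kappa\sim_\bQ-2\psi$. The image of $C$ has class $-2K+2\lambda$ and is singular along $\sigma$. The divisor $\delta_h$ is cut out by its Hessian determinant, so $\delta_h\sim_\bQ2(-2\psi+2\lambda)+2\psi=4\lambda-2\psi$. This proves Step 1.

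\emph{Step 2: equations for the coefficients.} Since $\cM^\circ$ is smooth, Step 1 gives
\[\kappa+n_d\lambda-\delta_h\sim_\bQ\alpha H_a+\beta H_u+\gamma\delta_3,\]
with an extra term $\alpha'H_a'$ for $d=6$ and $\beta'H'_u$ for $d=5$. We compare weights at $\Gm$-pairs outside $\delta_h$.

Let $o$ be a singular point of level $u$. If $o$ is Du Val with root system $R$, the discriminant of its deformation space is the product of the periods of all roots. So $o$ contributes $|R|u$ to $\wt\delta_a$. If $o$ is $\frac14(1,1)$ or $\frac19(1,2)$, its smoothing is $\{xy=z^\iota+t\}/\mu_\iota$, and it contributes $\iota u$ to $\wt\delta_u$ or $\wt\delta_3$. Therefore
\begin{equation}\label{test}
-M-n_du_0=\sum_{o\text{ Du Val}}\alpha|R^+|\,u(o)+\sum_{o=\frac14(1,1)}\beta\,u(o)+\sum_{o=\frac19(1,2)}3\gamma\,u(o).
\end{equation}

\emph{Step 3: $d\ge5$.} Suppose that a critical pair lies outside $\delta_h$, that its only singular point is $A_1$ or $\frac14(1,1)$, and that $C$ misses this point. Then $u(o)=u_0$, and by \eqref{fut} and \eqref{test} the corresponding coefficient is $n-n_d$. We apply this to the following pairs.
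\begin{itemize}
\item $d=9$: $\bP(1,1,4)$, with $n=27$. For $d=8'$: $\bP(1,1,2)$, with $n=8$.
\item $d=8$: polygon (a) with $(j,j')=(1,0)$ and segment $[(0,1),(3,-1)]$, with $n=31$.
\item $d=7$: the fourth row of Table \ref{gor} and segment $[(0,2),(2,-1)]$, with $n=12$; and polygon (a) with $(j,j')=(1,1)$ and the point $(0,1)$, with $n=19$.
\item $d=6$: the fifth row of Table \ref{gor}, with $n=4$; $(\bar1,\bar1,\bar1)$ for $u_+=2$, with $n=6$; and $(1,1)$ for $k=3$, with $n=15$. The second of these comes from three collinear points.
\item $d=5$: $(\bar1,\bar1,\bar1)$ for $u_+=1$, with $n=2$; $(1,1)$ for $k=4$, with $n=11$; and $(1'',1'')$, with $n=15$. The last comes from five collinear points.
\end{itemize}
We must check that the three pairs with $d=7,8$ lie outside $\delta_h$. For $n=31$ and $n=12$, the curve $E$ lies in the smooth locus, and the segment meets the edge of $E$ only at its midpoint. So $C\cap E$ consists of two distinct points.

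For $n=19$, the surface is the blow-up of $\bP(1,1,4)$ at two points. Let $E_1,E_2$ be the exceptional curves and $R_1,R_2$ the strict transforms of the rulings through the points. A limit of $E$ has class $\frac13(-K_X-2E_1-2E_2)\equiv R_1+R_2$. The intersection form on $R_1,R_2$ is negative definite, so the limit is $R_1+R_2$. The curve $C$ misses the singular point $R_1\cap R_2$, so it meets this limit in two distinct points.

\emph{Step 4: $d\le4$.} The surface $(\bar b,2,3)$ with $b=6-d$ has one singular point, at level $-1$. It has type $D_5,E_6,E_7,E_8$ for $d=4,3,2,1$. So \eqref{test} gives $\alpha=\frac{20}{20},\frac{18}{36},\frac{14}{63},\frac8{120}$. For $\beta$ we use the following surfaces.
\begin{center}\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l|}\hline
$d$&surface&singular points (level)&equation\\\hline
4&$(1,1)$, $k=5$&$K_1\,(-\frac12)$&$7=\beta$\\
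3&$(1,1)$, $k=6$&$K_1\,(-\frac12)$, $A_1\,(1)$&$3=\beta-2\alpha$\\
2&$(\bar1,2,6)$&$A_7\,(-1)$, $K_1\,(2)$&$2=28\alpha-2\beta$\\
1&$(\bar2,2,6)$&$D_8\,(-1)$, $K_1\,(2)$&$2=56\alpha-2\beta$\\\hline
\end{tabular}
\end{center}
Thus $\beta=7,4,\frac{19}9,\frac{13}{15}$. Finally take \eqref{Pj} with $j=0$, with $C$ twice the toric boundary, and with the action whose level is the second coordinate. Here $M=0$. There is an $A_8$ point of level $-1$, and the levels of the two $\frac19(1,2)$ points add up to $1$. So $3\gamma=36\alpha$, that is, $\gamma=\frac45$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Fix $c$, and let $m$ be sufficiently divisible. For every wall $w\ge c$, Lemma \ref{codim} gives
\[H^0(\cP_{w+\epsilon},mL_n)=H^0(\cP_w,mL_n).\]
If $w>c$, then locally over $\PK_{d,w}$ the class $L_n$ is a positive multiple of $-\lambda$. In a chart of Theorem \ref{kmod}, the quotient of $\cP_{w-\epsilon}$ is the Proj of the finitely generated algebra of semi-invariants for $-\lambda$. In large divisible degree, that algebra agrees with the sections on its Proj. Hence
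\[H^0(\cP_w,mL_n)=H^0(\cP_{w-\epsilon},mL_n).\]
Crossing the finitely many walls, we find that $R(\cP_{\frac12-\epsilon},L_n)$ and $R(\cP_c,L_n)$ have a common Veronese subring. Since $L_n$ is ample on $\PK_{d,c}$, these rings are finitely generated and
\begin{equation}\label{proj}
\PK_{d,c}=\Proj R(\cP_{\frac12-\epsilon},L_n).
\end{equation}

Let $d\ge2$. By Proposition \ref{index} and Lemma \ref{codim}, we may replace $\cP_{\frac12-\epsilon}$ by $\cU$ in \eqref{proj}. By Lemma \ref{period} we may then replace it by $\cF_d$. Proposition \ref{cm} gives $sL_n\sim_\bQ\lambda+sB_d$. This proves (1).

Let $d=1$. By Proposition \ref{three} and Lemma \ref{codim}, $D$ is the only prime divisor in $\widehat\cF_1\setminus\cF_1$. The formula in (2) follows from \eqref{proj} and Proposition \ref{cm}.

The general pair of $D$ is not critical, so all wall-crossing morphisms are isomorphisms there. Hence the divisor $D\subset\PK_{1,c}$ is not the transform of a divisor on $\cF_1$. Suppose that $\cF_1\dashrightarrow\PK_{1,c}$ were given by a finitely generated ring $R(\cF_1,\Delta)$. After rescaling $\Delta$, there would be an ample divisor $A$ on $\PK_{1,c}$ with $H^0(mA)=H^0(\cF_1,m\Delta)$ for all $m$, as spaces of rational functions. We may take $A$ to be the mobile part of $\Delta$. On a smooth common model, a section of $mA$ with an additional pole along the strict transform of $D$ still gives a section of $m\Delta$ on $\cF_1$. Sections which really have such a pole exist for $m\gg0$, because $A$ is ample and $D$ is a divisor on $\PK_{1,c}$. This is a contradiction.\qed

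\section{Further discussion}\label{discussion}
\subsection{Degree $8$}
The values $n=41,47,59$ come from the blow-up of $\bP(1,1,4)$ at $[1:0:0]$ and the curves
\[z^3+x^8y^4,\qquad z^3+x^5y^3z,\qquad z^3+x^7y^5,\]
which have singularities $E_6,E_7,E_8$ at that point. They give the HKL walls $s=\frac1{37},\frac1{43},\frac1{55}$, which must be added to the list in \cite[Conjecture 1.1]{PSW2}.

These values can be checked against $S_X(E)=\frac{83}{48}$ and $S_X(\{z=0\})=\frac{25}{48}$, computed in \cite{PSW2}. The function $S_X$ is linear on each cone of the fan, whereas the formula used there for these weights involves a square root. For $\wt(y,z)=(3,4)$ and the first curve, linearity gives $\beta_c=4-6c-\frac{274}{48}(1-2c)$, which vanishes at $c=\frac{41}{130}$.

The wall $c=\frac{29}{106}$ attached to $H_u$ does correspond to $s=\frac1{25}$. Its critical curve $z^3+x^4z^2$ is tangent to $E$, however. So $H_h$ also contributes to the weight there, and $25$ is the coefficient $27$ of $H_u$ together with a contribution $-2$ from $H_h$.

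\subsection{Degree $5$}
The four walls not listed in \cite[Theorem 1.4]{Zhao} are $c=\frac{41}{112},\frac5{13},\frac{34}{83},\frac{19}{44}$. Their critical surfaces have singularities $K_3+A_1$, $K_2+A_2$, $K_4$ and $K_5$. Surfaces of these types must occur for $c$ near $\frac12$, because each carries a smooth curve in $|-2K_X|$ avoiding its singular points.

\subsection{Exceptional loci}
Section \ref{comp} gives a critical pair at every wall. We have not tabulated the exceptional loci on the two sides of each wall, as \cite{PSW2} does for its walls.

\end{document}
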